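# Critical $(P_6,\text{bull})$-free graphs: finiteness for every $k$ via well-quasi-ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $k$ there are only finitely many $k$-vertex-critical $(P_6,\text{bull})$-free graphs. This was known only for $k\le5$. We deduce it from a stronger theorem: $(P_6,\text{bull})$-free graphs of bounded clique number are well-quasi-ordered by the labelled induced subgraph relation and have bounded clique-width.

## 1. Introduction

A graph is *$k$-vertex-critical* if it has chromatic number $k$ and all its proper induced subgraphs are $(k-1)$-colourable. The *bull* is a triangle with two disjoint pendant edges.

There are finitely many 4-vertex-critical $P_6$-free graphs [6], but infinitely many $k$-vertex-critical $P_5$-free graphs for each $k\ge5$ [8]. Huang, Li and Xia [10] proved that there are finitely many 5-vertex-critical $(P_5,\text{bull})$-free graphs. Their theorem has been improved in two directions.

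* Ju, Jooken, Goedgebeur and Huang [12] proved, with computer assistance, finiteness for $(P_6,\text{bull})$-free graphs when $k=5$.
* Belavadi and Hoàng [2] proved finiteness for $(P_5,\text{bull})$-free graphs and every $k$. They posed the case of $(P_6,\text{bull})$-free graphs with $k=6$ as an open problem.

We solve this problem for all $k$.

**Theorem 1.** *For every $k$ there are finitely many $k$-vertex-critical $(P_6,\text{bull})$-free graphs.*

A class of graphs is *labelled-wqo* if the following holds. In every infinite sequence $G_1,G_2,\dots$ of its members, with vertices labelled from a well-quasi-order, there are $i<j$ and an induced embedding of $G_i$ in $G_j$ that sends each vertex to a vertex with a greater or equal label. Let $\mathcal G_k$ be the class of $(P_6,\text{bull})$-free graphs with clique number $\omega\le k$.

**Theorem 2.** *For every $k$, the class $\mathcal G_k$ is labelled-wqo and has bounded clique-width.*

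Theorem 1 follows, since the $k$-vertex-critical $(P_6,\text{bull})$-free graphs form an antichain in $\mathcal G_k$. The triangle-free case $k=2$ of Theorem 2 is due to Atminas and Lozin [1] (labelled-wqo) and Brandstädt, Klembt and Mahfud [3] (clique-width). It is the base of our induction.

**Corollary.** *Fix $k$. Among $(P_6,\text{bull})$-free graphs with lists contained in $[k]=\{1,\dots,k\}$, there are finitely many vertex-minimal instances that are not list-colourable. Moreover, list $k$-colourability of $(P_6,\text{bull})$-free graphs is decidable in time $O(n^3)$.*

*Proof.* The minimal instances form an antichain in $\mathcal G_{k+1}$, with the lists as pairwise incomparable labels. For the algorithm, approximate the clique-width in cubic time [15]. If it exceeds the bound for $\mathcal G_k$, reject. Otherwise apply [7]. ∎

For this class, Maffray and Pastor [14] gave polynomial algorithms for 4-colouring, and for $k$-colouring when the gem is also excluded. For general $P_6$-free graphs, 5-colouring is NP-complete [9].

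The hypotheses of Theorem 2 are sharp. The bull cannot be omitted, by [8]. The path $P_6$ cannot be replaced by $P_7$, since $P_7$-free bipartite graphs are not well-quasi-ordered [13]. Complements of cycles show that the clique number must be bounded. Theorem 1 fails for $P_{11}$ [16], and we leave $P_7,\dots,P_{10}$ open. Our proof gives no explicit bound on the order of the critical graphs.

**Method.** We contract homogeneous pairs and apply a theorem of Chudnovsky [4] to the resulting trigraph. Section 3 handles the contracted pairs, and Sections 5–7 handle the trigraph. The reduction to gem-free trigraphs, the exclusion of prisms and the analysis around a clique follow ideas from Chudnovsky's work on bull-free graphs [4, 5].

## 2. Preliminaries

We identify vertex sets with the subgraphs they induce. A set is *anticonnected* if its complement graph is connected, and its *anticomponents* are the components of the complement graph. For $v\notin X$, the *trace* of $v$ on $X$ is $N(v)\cap X$. The vertex $v$ is *mixed* on $X$ if its trace is neither $\emptyset$ nor $X$. A *module* is a set on which no vertex is mixed. A graph is *prime* if all its nonempty proper modules are singletons.

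We use Gallai's modular decomposition theorem. In a connected and anticonnected graph with at least two vertices, the maximal proper modules partition the vertex set, and any transversal of them is prime and contains an induced $P_4$.

The *gem* is a $P_4$ together with a vertex complete to it. The notation $[p,q,s,t;z]$ denotes an induced path $p\,q\,s\,t$ and a fifth vertex $z$. It is a bull if $z$ has trace $\{q,s\}$ on the path, and a gem if $z$ is complete to the path.

Call a class *good* if it is labelled-wqo and has bounded clique-width. Finite classes are good, and so is the class of edgeless graphs, by Higman's lemma. Finite unions of good classes are good. The induced subgraphs of members of a good class form a good class, since deleted vertices can be marked by a new label.

**Lemma 3 (composition).** *Let $\mathcal C$ be good and let $m$ be fixed. Consider the graphs $G$ having a partition into blocks $(X_v:v\in V(H))$ and a colouring with $m$ colours, not necessarily proper, such that:*

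* *$H$ and all $G[X_v]$ belong to $\mathcal C$;*
* *for $x\in X_u$ and $y\in X_v$ with $u\ne v$, the adjacency of $x,y$ depends only on their colours and on whether $uv\in E(H)$.*

*These graphs form a good class.*

*Proof.* There are finitely many possible adjacency rules, so fix one. Given a labelling of $G$, append the colours to the labels, with distinct colours incomparable. Label each $v\in V(H)$ by the labelled graph $G[X_v]$. These labels are well-quasi-ordered, and a labelled embedding between two graphs $H$ gives one between the corresponding graphs $G$.

For clique-width, use NLC-width, which differs from it by a factor of at most two [11]. In an NLC expression, all edges between two parts are added, according to labels, at the step where the parts are united. Build each block while recording colours in the labels. Then follow an expression for $H$, using as labels the pairs (label in $H$, colour). ∎

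We name three special cases.

* **Substitution:** the blocks are modules.
* **Gluing:** $H$ is edgeless, so colours alone determine adjacency between blocks.
* **Splitting:** there are two blocks, and the vertices of one have boundedly many traces on the other.

**Convention.** From now on fix $k\ge3$ and assume that $\mathcal G_{k-1}$ is good. "Bounded" means bounded in terms of $k$. Saying that a set is *good* means that the graphs induced by all sets arising at that point of the proof form a good class. Every argument uses a bounded number of rounds of Lemma 3. In a graph of $\mathcal G_k$, every triangle-free set is good, and so is every set to which some vertex is complete.

## 3. Two lemmas on pairs of sets

**Lemma 4.** *Let $G\in\mathcal G_k$ and let $A,B\subseteq V(G)$ be disjoint. Suppose $c,d\notin A\cup B$, where $c$ is complete to $A$ and anticomplete to $B$, and $d$ is complete to $B$ and anticomplete to $A$. Then $A\cup B$ is good.*

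*Proof.* Both $A$ and $B$ are good. The following facts also hold for subsets of $A$ and $B$, and with the two sides exchanged.

**(a)** *For $a\in A$, the components of $B\cap N(a)$ and the anticomponents of $B\setminus N(a)$ are modules of $G[B]$.*

If $b,b'\in B\cap N(a)$ are adjacent and $b''\in B\setminus N(a)$ is adjacent to $b$ but not $b'$, then $[c,a,b,b'';b']$ is a bull. If $b',b''\in B\setminus N(a)$ are nonadjacent and $b\in B\cap N(a)$ is adjacent to $b'$ but not $b''$, then $[a,b,d,b'';b']$ is a bull.

**(b)** *If $a\in A$ is mixed on a component of $B$, it is complete to the rest of $B$. If it is mixed on an anticomponent, it is anticomplete to the rest of $B$.*

Otherwise one of the two configurations just excluded occurs.

**(c)** *There is no induced path $a\,b\,b'\,a'$ with $a,a'\in A$ and $b,b'\in B$.*

Such a path forms a bull with $d$.

**(d)** *Nonadjacent $a,a'\in A$ that are mixed on a connected set $Q\subseteq B$ have a common non-neighbour in $Q$.*

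Suppose not, and take $b\in Q\setminus N(a)$, so that $b\in N(a')$. The component of $Q\cap N(a')$ containing $b$ is a proper module of $Q$. Hence $b$ has a neighbour $b'\in Q\setminus N(a')$. The path $a'\,b\,b'\,a$ contradicts (c).

**(e)** *If $Q\subseteq B$ is connected and anticonnected, the vertices of $A$ have boundedly many traces on $Q$.*

Suppose $a\in A$ is mixed on $Q$. Then it is mixed on some transversal $R$ of the maximal proper modules of $Q$. Since $R$ is prime, (a) shows that $R\cap N(a)$ is stable and $R\setminus N(a)$ is a clique. Hence $|R|\le k+2^k$.

Fix an induced $P_4$ in $R$. Its ends are in $N(a)$ and its middle vertices are not. Suppose $a$ is mixed on the maximal module containing $y\in R$. Replace $y$ by a vertex of that module with the opposite adjacency to $a$, and apply (a) again. We find that $y$ is anticomplete to $(R\cap N(a))-y$ and complete to $(R\setminus N(a))-y$. So $y$ is not on the $P_4$ and forms a bull with it. Thus every trace is a union of maximal modules, proving (e).

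We now use induction on $\omega(A)+\omega(B)$, and may assume that both sides are nonempty.

**Step 1: one side, say $B$, is connected.** By (e) and splitting, we may assume that $B$ has anticomponents $B_1,\dots,B_r$ with $2\le r\le k$. Let $A_0$ be the set of vertices of $A$ anticomplete to $B$. For $i\ge1$, let $A_i$ consist of those whose trace on $B$ is a nonempty subset of $B_i$. Put $A'=A_0\cup\dots\cup A_r$.

By (c), the sets $A_1,\dots,A_r$ are pairwise complete. No anticomponent of $A'$ meets two of them. Otherwise, take a shortest path between two of them in the complement of $G[A']$. Its interior is nonempty and lies in $A_0$. A neighbour in $B$ of its first vertex is anticomplete to the rest of the path, and this contradicts (a).

Let $a\in A\setminus A'$. By (b), $a$ is mixed on no $B_i$. For each anticomponent $Z$ of $A'$, some neighbour of $a$ in $B$ is anticomplete to $Z$. So by (a), $a$ is not mixed on $Z$.

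For each $i\ge1$, form a block from $B_i$ and the anticomponents of $A'$ that meet $A_i$. These blocks are good by induction. The rest of $A$ is one more block. Since $A'$ has at most $k$ anticomponents, the blocks can be glued with boundedly many colours.

**Step 2: the general case.** Let $\Phi$ be obtained from $G[A\cup B]$ by exchanging edges and non-edges between $A$ and $B$. By gluing, we may assume that $\Phi$ is connected. By substitution, we may also assume that no module of $G[A\cup B]$ of size at least two lies within one side.

For a component $Q$ of either side, let $M(Q)$ be the set of vertices of the other side that are mixed on $Q$. Call components $P$ of $A$ and $Q$ of $B$ *linked* if $P$ meets $M(Q)$ and $Q$ meets $M(P)$.

Suppose first that no components are linked. If a component $P$ meets $M(Q)$, all its vertices have the same trace on $Q$. By (b), $P$ is then a module, and hence a single vertex. So the sets $Q\cup M(Q)$, over all components $Q$ with $|Q|\ge2$, are disjoint. They are good by Step 1. Use them and the remaining single vertices as blocks. Representing $Q\cup M(Q)$ by a vertex of $Q$ gives a bipartite induced subgraph $H$. Outside its block, a vertex of $M(Q)$ is adjacent exactly to the opposite side. All other adjacencies between blocks agree with $H$, so Lemma 3 applies.

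Now let $P,Q$ be linked. Suppose a component $P'\ne P$ of $A$ meets $M(Q)$. By (d) and (b), some vertex of $Q$ is anticomplete to $P\cup P'$. Also, a vertex of $Q\cap M(P)$ is complete to $P'$. Thus $P'\subseteq M(Q)$.

It follows that $P\cup M(Q)$ is a union of components of $A$. By (b), it is complete to $B\setminus(Q\cup M(P))$. The symmetric statements also hold. Since $\Phi$ is connected,
$$A=P\cup M(Q),\qquad B=Q\cup M(P).$$

By Step 1, assume $A\ne P$ and $B\ne Q$. As above, some vertex of $P$ is anticomplete to $Q$. By (b), no vertex of $Q$ is mixed on a component of $A\setminus P$. These components are therefore modules, and so are single vertices. Likewise, $B\setminus Q$ consists of isolated vertices of $B$. There are three possibilities.

* If $P$ is anticonnected, split off $P$ using (e), and apply induction to $(A\setminus P,B)$.
* Suppose $P$ is not anticonnected and has an anticomponent $P_1$ such that no vertex of $B$ is mixed on any other anticomponent of $P$. Split off $P\setminus P_1$ and apply induction.
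* Otherwise, vertices of $B$ are mixed on two different anticomponents of $P$. By (b) and (c), vertices mixed on different anticomponents are adjacent. So no vertex of $B\setminus Q$ is mixed on any anticomponent of $P$. As $B\setminus Q$ is complete to $A\setminus P$, we can split it off and apply Step 1 to $(A,Q)$. ∎

**Lemma 5.** *Let $G\in\mathcal G_k$ and let $A,B\subseteq V(G)$ be disjoint, with every component of $B$ having a neighbour in $A$. Suppose $c,f\notin A\cup B$ are adjacent, $c$ is complete to $A$ and anticomplete to $B$, and $f$ is anticomplete to $A\cup B$. Then $A\cup B$ is good.*

*Proof.* Every module of $G[A\cup B]$ within one side has a vertex complete to it. By substitution, assume that all such modules are singletons. If $aa'$ is an edge of $A$ and $b\in B$ is adjacent to $a$ but not $a'$, then $[f,c,a,b;a']$ is a bull. Hence the components of $A$ are modules, and $A$ is stable.

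The ends of an induced path $b_1b_2b_3$ in $B$ have the same trace on $A$. Indeed, if $a\in A$ is adjacent to $b_1$ but not $b_3$, then either $[c,a,b_2,b_3;b_1]$ is a bull or $f\,c\,a\,b_1b_2b_3$ is an induced $P_6$.

Partition a component $Q$ of $B$ into *classes* according to the trace on $A$. If there is one class, $Q$ is a single vertex. If there are two, the components of each class are modules, so $Q$ is bipartite with the classes as its sides.

If there are at least three classes, then $Q$ is a clique of singleton classes. To see this, suppose that nonadjacent $u,v$ lie in different classes $X,Y$. A shortest $u$–$v$ path in $Q$ alternates between $X$ and $Y$. Some $z\in Q\setminus(X\cup Y)$ has a neighbour in the component of $X\cup Y$ containing this path. By the observation on three-vertex paths, $z$ is complete to that component. But then $u\,z\,v$ contradicts the same observation. So the classes are pairwise complete, and each is a module.

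Let $M(Q)$ and $C(Q)$ be the sets of vertices of $A$ mixed on $Q$ and complete to $Q$, respectively.

**(∗)** *If $a\in A$ is mixed on an edge of $Q$ and $a'\in A$ is not mixed on that edge, then every neighbour of $a'$ in $B\setminus Q$ is adjacent to $a$.*

Let the edge be $bb'$, with $a$ adjacent to $b$, and let $y$ be a counterexample. Then either $[y,a',b,a;b']$ is a bull or $b'\,b\,a\,c\,a'\,y$ is an induced $P_6$. This proves (∗).

Call $Q$ *heavy* if it is a clique of size at least three, or if it has two classes and $C(Q)\ne\emptyset$. Every triangle of $A\cup B$ has at least two vertices in one heavy component. Let $B^+$ be the set of vertices of $B$ with a neighbour in $A$. Call a heavy $Q$ *dominant* if $M(Q)$ is complete to $B^+\setminus Q$.

Every clique component $Q$ of size at least three is dominant. Indeed, each vertex of $A$ cuts $Q$ into neighbours and non-neighbours. If $a\in M(Q)$ and $a'\in A$ define different unordered cuts, then (∗) applies to $a,a'$. If they define the same cut, apply (∗) twice, through a vertex of $M(Q)$ that defines a different cut. Such a vertex exists because there are at least three classes.

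**Case 1: every heavy component is dominant.** We claim that the sets $M(Q)$, for heavy $Q$, are disjoint. If $M(Q)$ meets $M(Q')$, then neither $Q$ nor $Q'$ is contained in $B^+$, so both are cliques of size at least three. Every vertex of $M(Q')$ is complete to $Q\cap B^+$, so lies in $M(Q)$, so has trace $Q'\cap B^+$ on $Q'$. Then $Q'$ has only two classes, a contradiction.

Each set $Q\cup M(Q)$ with $Q$ heavy is good by splitting. Use these sets and the remaining single vertices as blocks, representing $Q\cup M(Q)$ by a vertex of $Q$. The representatives induce a triangle-free graph $H$. Outside its block, a vertex of $M(Q)$ is adjacent exactly to $B^+$. All other adjacencies between blocks agree with $H$, so Lemma 3 applies.

**Case 2: some heavy $Q$ is not dominant.** If $Q$ is the only heavy component, split it off; the rest is triangle-free. Otherwise let $Q'$ be any other heavy component. Take nonadjacent $a\in M(Q)$ and $y\in B^+\setminus Q$. By (∗), all neighbours of $y$ in $A$ lie in $M(Q)$. Let $a'$ be one of them.

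Suppose $M(Q)\cap M(Q')=\emptyset$, and take $a''\in M(Q')$. Applying (∗) to $Q,a,a''$ shows that $a$ has a neighbour in $Q'$, and so is complete to $Q'$. Thus $y\notin Q'$. Applying (∗) to $Q',a'',a'$ now makes $a''$ adjacent to $y$, a contradiction.

So there is $a^*\in M(Q)\cap M(Q')$. As $Q\subseteq B^+$, the component $Q'$ is not dominant either. Hence no heavy component is dominant, and the argument applies to any two heavy components $Q,Q'$.

We have $C(Q)\subseteq M(Q')$, since otherwise (∗) makes $a^*$ complete to $Q$. Symmetrically, $C(Q')\subseteq M(Q)$. Applying (∗) with a vertex of $C(Q')$ shows that every vertex of $M(Q')$ has a neighbour in $Q$. Therefore
$$C(Q)=M(Q')\setminus M(Q).$$
It follows that the sets $C(Q)$ are disjoint and that $Z=M(Q)\cup C(Q)$ is the same for all heavy $Q$. By (∗), all vertices of all these sets $C(Q)$ have the same neighbours in the non-heavy components.

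All vertices of $M(Q)$ have the same trace $Q^+$ on $Q$, because two opposite traces would give a bull with an edge of $Q$ and a vertex of $C(Q)$. So outside $Q\cup C(Q)$, a vertex of $Q^+$ is adjacent exactly to $Z$, and a vertex of $Q\setminus Q^+$ has no neighbours. The blocks $Q\cup C(Q)$ are good by splitting, and we can glue them to the triangle-free remainder. ∎

## 4. Trigraphs and quotients

In a *trigraph* $T$, each pair of vertices is a *strong edge*, a *strong non-edge* or *switchable*, and the switchable pairs form a matching. The two vertices of a switchable pair are *partners*.

Two vertices are *adjacent* (neighbours) if their pair is a strong edge or switchable. They are *antiadjacent* (antineighbours) if it is a strong non-edge or switchable. The words complete, anticomplete, connected and anticonnected refer to these relations, and "strongly" excludes switchable pairs. The complement $\overline T$ exchanges strong edges and strong non-edges.

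A *realization* is a graph obtained by making each switchable pair an edge or a non-edge. The realization in which all are edges is $T^+$. We call $T$ *$H$-free* if every realization is $H$-free. Whenever we exhibit a forbidden graph in $T$, we mean that it occurs in a suitable realization.

A vertex $v\notin X$ is *mixed* on $X$ if it is neither strongly complete nor strongly anticomplete to $X$. If so, and $X$ is connected with $|X|\ge2$, there are adjacent $x,x'\in X$ with $v$ adjacent to $x$ and antiadjacent to $x'$. The same holds for anticonnected $X$, with $x,x'$ antiadjacent.

A *homogeneous set* is a set $X$ with $2\le|X|<|T|$ on which no vertex is mixed. A *homogeneous pair* consists of disjoint nonempty sets $A,B$ such that no vertex outside $A\cup B$ is mixed on either. Call $T$ *irreducible* if $|T|\ge9$, it has no homogeneous set, and it has no homogeneous pair with $3\le|A\cup B|\le|T|-3$. Irreducible trigraphs are connected.

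Chudnovsky [4] proved the following. Suppose a bull-free trigraph has an induced three-edge path with a vertex complete to it, and an induced three-edge path with a vertex anticomplete to it. Then it admits a homogeneous set decomposition or a homogeneous pair decomposition, or it or its complement belongs to an explicit class $\mathcal T_0$ of trigraphs with at most eight vertices. We use this in the following form.

**Theorem C (Chudnovsky).** *If $T$ is irreducible and bull-free, then $T$ or $\overline T$ is gem-free.*

Suppose $V(G)$ is partitioned into nonempty parts $X_v$ such that each part is complete or anticomplete to each other part, with at most one exception. This defines a trigraph $T$, called a *quotient* of $G$, whose switchable pairs are the exceptions. Since they form a matching, every realization of $T$ is an induced subgraph of $G$.

Call $Y\subseteq V(T)$ *good* if $\bigcup_{v\in Y}X_v$ is good. An *atom* is a switchable pair or a vertex without a partner. If all atoms are good, gluing gives two facts.

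* **(Q1)** If $E$ is a union of boundedly many atoms and $V(T)\setminus E$ is good, then $G$ is good.
* **(Q2)** A union of at most $k$ pairwise complete, strongly stable sets is good. (Use its intersections with atoms as blocks.)

## 5. Gem-free trigraphs

**Lemma 6.** *Let $K$ be a clique in a (gem, bull)-free graph. Let $x,y\notin K$ have distinct, nonempty, proper traces $S,S'$ on $K$.*

1. *If $S\subset S'$, then $x,y$ are nonadjacent.*
2. *If $S,S'$ are incomparable and $S'\ne K\setminus S$, then $x,y$ are adjacent.*
3. *If $S,S'$ are incomparable, then $S\cap S'=\emptyset$ or $S\cup S'=K$.*

*Proof.* For 2, take $u\in S\setminus S'$, $v\in S'\setminus S$, and $w\in K$ in both traces or in neither. If $x,y$ are nonadjacent, then $[x,u,v,y;w]$ is a gem or a bull. If 1 or 3 fails, then $x,y$ are adjacent and there are $u\in S\cap S'$, $v\in S'\setminus S$ and $w\in K\setminus(S\cup S')$. Then $[x,y,v,w;u]$ is a gem. ∎

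The *prism* consists of triangles $a_1a_2a_3$ and $b_1b_2b_3$ and the three edges $a_ib_i$, called *rungs*.

**Lemma 7.** *An irreducible (gem, bull)-free trigraph $T$ is prism-free.*

*Proof.* Suppose $T$ contains a prism. Work in any realization containing this prism, and let $v$ be another vertex with a neighbour in it. By symmetry, suppose $v$ has at least as many neighbours among the $a_i$ as among the $b_i$.

If its only neighbour among the $a_i$ is $a_1$, Lemma 6 makes it adjacent to $b_2$ and $b_3$, a contradiction. If these neighbours are $a_1,a_2$, Lemma 6 makes it nonadjacent to $b_1,b_2$. If it is complete to the $a_i$, it has at most one neighbour among the $b_i$, since otherwise $[a_3,a_1,b_1,b_2;v]$, say, is a gem.

Thus, after permuting indices, $v$ is complete to $\{a_1,a_2\}$ and anticomplete to $\{b_1,b_2\}$. Every neighbour $u$ of $v$ has a neighbour in the prism, since otherwise $[u,v,a_1,b_1;a_2]$ is a bull.

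By connectivity, $V(T)$ is partitioned into two sets $A,B$. Here $A$ consists of the $a_i$ and the vertices outside the prism with at least two neighbours among the $a_i$, and $B$ is defined symmetrically. This partition does not depend on the realization, because each vertex has at most one partner.

Define a graph $\Phi$ on $V(T)$. Its edges are the antiadjacent pairs within $A$ or within $B$, and the adjacent pairs between $A$ and $B$. By the above, each vertex outside the prism has $\Phi$-neighbours in at most one rung. No $\Phi$-edge joins two rungs: if $a_1,b_2$ are adjacent, then $[b_1,b_2,a_2,a_3;a_1]$ is a gem, and if $a_1,a_2$ are antiadjacent, then $[a_1,b_1,b_2,a_2;b_3]$ is a bull.

Suppose some $\Phi$-path joins two rungs, and take a shortest one, say from the first rung to the second. It has at least two interior vertices, and none of its vertices has a $\Phi$-neighbour in the third rung. Use its initial segment, changing the first vertex within its rung or prepending that rung if necessary. This gives an induced $\Phi$-path $p\,q\,s\,t$ with $p,q$ on opposite sides, say $p\in A$ and $q\in B$. Each possibility is contradictory:

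* if $s,t\in B$, then $[p,q,b_3,s;t]$ is a bull;
* if $s\in B$ and $t\in A$, then $[q,p,t,s;a_3]$ is a bull;
* if $s,t\in A$, then $[t,p,q,b_3;s]$ is a bull;
* if $s\in A$ and $t\in B$, then $[a_3,p,q,t;s]$ is a gem.

So $V(T)$ can be partitioned into three unions of components of $\Phi$, each containing a rung. Each of them, divided according to $A$ and $B$, is a homogeneous pair with at least four vertices outside it. By irreducibility each has size two. Then $|T|=6$, a contradiction. ∎

**Lemma 8.** *Let $T$ be irreducible and (gem, bull)-free, and suppose no realization has a stable set of size $k+1$. Then $|T|$ is bounded.*

*Proof.* We first show that there are no three disjoint anticonnected sets $J_1,J_2,J_3$, each of size at least two, that are pairwise strongly complete. Otherwise choose them with maximal union. For each $i$, some vertex $x_i$ outside the union is mixed on $J_i$. Take antiadjacent $u_i,u_i'\in J_i$ with $x_i$ adjacent to $u_i$ and antiadjacent to $u_i'$.

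If $x_i$ has a neighbour $v$ in one of the other sets and an antineighbour $w$ in the third, then $[x_i,u_i,w,u_i';v]$ is a gem. So $x_i$ is strongly complete or strongly anticomplete to the union of the other two sets. By maximality it is strongly anticomplete. By Lemma 6, the vertices $x_i,u_i$ form a prism, contrary to Lemma 7.

Now let $K$ be a strong clique. Let $\mathcal S$ be the family of nonempty proper traces on $K$ that occur in some realization. No two vertices of $K$ form a homogeneous set, so any two are separated by a member of $\mathcal S$. Thus $|K|\le2^{|\mathcal S|}$.

Each vertex outside $K$ has at most two traces, and they are nested. Traces of distinct vertices can be realized simultaneously. By Lemma 6(1), chains in $\mathcal S$ have at most $2k$ members.

Suppose $S_1,\dots,S_7$ is an antichain in $\mathcal S$, with corresponding vertices $x_1,\dots,x_7$. If two of these traces are disjoint, Lemma 6(3) makes any third one disjoint from both, and we obtain a prism. So any two intersect and have union $K$. Choose $u_i\in K\setminus S_i$. The antiadjacent pairs $\{x_i,u_i\}$ are disjoint and pairwise complete. Each has partners in at most two of the others, so three of them are pairwise strongly complete. This was excluded above.

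By Dilworth's theorem, $|\mathcal S|\le12k$. So strong cliques have bounded size, and Ramsey's theorem, applied to the graph of strong edges, bounds $|T|$. ∎

## 6. Triangle-free quotients

**Lemma 9.** *If $G\in\mathcal G_k$ has a triangle-free quotient $T$ with good atoms, then $G$ is good.*

*Proof.* By gluing, assume that $T$ is connected. Call an ordered switchable pair $(\alpha,\beta)$ *rough* if some $x\in X_\alpha$ is mixed on an edge $bb'$ of $X_\beta$. Say $x$ is adjacent to $b$.

For such a pair, every walk $\alpha\,y\,z\,w$ in $T^+$ ends at a neighbour of $\alpha$. Suppose not. Then $z,w\notin\{\alpha,\beta\}$, and neither is adjacent to $\alpha$. Use the same letters for representatives in $G$ that realize the edges of the walk. If one of $z,w$ is adjacent to $\beta$, then exactly one is, and $\{x,b,b',z,w\}$ induces a bull. Otherwise $y\ne\beta$, and $b'\,b\,x\,y\,z\,w$ is an induced $P_6$.

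Hence every odd walk from $\alpha$ ends at a neighbour of $\alpha$. So if a rough pair exists, then $T^+$ is bipartite, and the first vertex of each rough pair is adjacent to the whole opposite side.

Fix one rough orientation $(\alpha,\beta)$ of each switchable pair that has one. Make $X_\alpha\cup X_\beta$ a block, represented by a vertex of $X_\beta$. The components of all other parts are modules of $G$. Make each of them a block, represented by any of its vertices.

The representatives induce a triangle-free graph $H$. Adjacencies between blocks agree with $H$, except for those involving the sets $X_\alpha$, which are determined by the bipartition. Lemma 3 applies. ∎

## 7. Quotients with a triangle

**Lemma 10.** *If $G\in\mathcal G_k$ has an irreducible gem-free quotient $T$ with good atoms, then $G$ is good.*

*Proof.* By Lemma 9, assume $r=\omega(T^+)\ge3$. Note that $r\le k$. Choose disjoint, nonempty, pairwise complete, strongly stable sets $J_1,\dots,J_r$, called *classes*, whose union $J$ is maximal. Write $J_S=\bigcup_{i\in S}J_i$. By (Q1) and (Q2), we may assume $|V(T)\setminus J|\ge3$.

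### The neighbours of $J$

**(1)** *A vertex $x\notin J$ is complete to at most $r-2$ classes. If it has neighbours in two classes, it is not mixed on any class of size at least two.*

If $x$ is complete to all classes other than $J_i$, it has no neighbour in $J_i$, since $r=\omega(T^+)$. It could then be added to $J_i$, contrary to maximality.

Now let $x$ have neighbours in two classes, and suppose it is adjacent to $u\in J_i$ and antiadjacent to $u'\in J_i-u$. Outside $J_i$, it has a neighbour $v\in J$ and an antineighbour $w\in J$. As $r\ge3$, we can choose these in different classes. Then $[x,u,w,u';v]$ is a gem. This proves (1).

Call a nonempty $S\subseteq[r]$ a *type* of $x\notin J$ if $x$ is anticomplete to $J\setminus J_S$ and either

* $|S|=1$ and $x$ has a neighbour in $J_S$, or
* $|S|\ge2$ and $x$ is complete to $J_S$.

By (1), every vertex outside $J$ with a neighbour in $J$ has a type, and every type has size at most $r-2$. A vertex has a second type only if its partner forms a singleton class, and then its two types are nested. A *type*, without qualification, is a type of some vertex.

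Given two vertices with distinct types, or three with pairwise disjoint types, we can realize those types as traces on a clique with one vertex in each class. Lemmas 6 and 7 therefore give:

**(2)** *Distinct vertices with strictly nested types are strongly antiadjacent. Vertices with incomparable, non-complementary types are strongly adjacent. Incomparable types are disjoint or have union $[r]$. No three types are pairwise disjoint.*

**(3)** *If $|I|\ge2$ and $y\notin J$ is mixed on $J_I$, then some type of $y$ meets $I$ without containing $I$.*

The set $S$ of indices of the classes in which $y$ has a neighbour is a type that meets $I$. If $S\supseteq I$, then by (1) the partner of $y$ forms a class $J_i$ with $i\in I$, and $S-i$ is the required type.

**(4)** *If $S$ is a type with $|S|\ge2$, then $J_S$ is strongly complete to $J\setminus J_S$.*

Suppose $u\in J_S$ and $v\in J\setminus J_S$ are partners. Choose $u'\in J_S$ and $v'\in J\setminus J_S$ in classes containing neither $u$ nor $v$. If $x$ has type $S$, then $[x,u,v',v;u']$ is a gem.

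**(5)** *For each type $U$, some type is a proper subset of $I=[r]\setminus U$.*

We may assume that $U$ is maximal. If some $y\notin J$ is mixed on $J_I$, take the type given by (3). It is incomparable with $U$, and its union with $U$ is not $[r]$. By (2) it is disjoint from $U$, as required.

Otherwise, the set $A$ of vertices mixed on $J_I$ lies in $J_U$. It is nonempty because $J_I$ is not a homogeneous set. Every vertex of $A$ has its partner in $J_I$, and $|U|=1$ by (4).

By irreducibility, $(A,J_I)$ is not a homogeneous pair, so some $y\notin J$ is mixed on $A$. Since $y$ has no partner in $A$, it is adjacent to some $a\in A$ and antiadjacent to some $a'\in A-a$. By (1), it has no neighbour in $J_I$. Let $b$ be the partner of $a'$, and take $b'\in J_I$ in a different class from $b$. Then $[y,a,b',a';b]$ is a bull. This proves (5).

**(6)** *After renumbering, the minimal types are exactly $\{1\}$ and $\{2\}$.*

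Suppose a minimal type $S$ has $|S|\ge2$. Since $J_S$ is not a homogeneous set, (4) and (3) give a type $U$ that meets $S$ without containing it. By minimality and (2), $U\cup S=[r]$. Now (5) gives a type properly contained in $S$, a contradiction. So minimal types are singletons. There are at least two by (5), and at most two by (2). This proves (6).

Assign to each vertex that has a type its smallest type. Partition $V(T)\setminus J$ as follows.

* $V_i$, for $i=1,2$, consists of the vertices assigned $\{i\}$. Both sets are nonempty.
* $W_1$, $W_2$ and $W_{12}$ consist of the vertices whose assigned type has size at least two and meets $\{1,2\}$ in $\{1\}$, $\{2\}$ and $\{1,2\}$, respectively. Their union is $W$.
* $F$ consists of the vertices with no neighbour in $J$.

By (2), $V_1$ is strongly complete to $V_2\cup W_2$ and strongly anticomplete to $W_1\cup W_{12}$. This statement and the claims below also hold with 1 and 2 exchanged.

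**(7)** *If $a\in J_1$ has a partner $u\in J_i$ with $i\ge3$, then $|J_i|=1$.*

Otherwise take $u'\in J_i-u$, $b\in J_2$ and $x\in V_1$. If $x$ is adjacent to $a$, then $[x,a,b,u;u']$ is a bull. If not, $x$ has a neighbour $a'\in J_1-a$, and $[x,a',b,a;u]$ is a bull.

**(8)** *$V_1$ is strongly stable.*

Suppose $Q$ is a component of $V_1$ with $|Q|\ge2$. By (2), its vertices have no second type. Hence every vertex mixed on $Q$ lies in $J_1\cup F$. Fix $y\in V_2$ and $u\in J_3$.

Adjacent $x,x'\in Q$ have a common neighbour $a\in J_1$. Otherwise their respective neighbours $a,a'\in J_1$ give the bull $[a,x,x',a';y]$. So no $f\in F$ is adjacent to $x$ and antiadjacent to $x'$, because $[f,x,a,u;x']$ would be a bull. Thus the set $M$ of vertices mixed on $Q$ is a nonempty subset of $J_1$.

Let $m\in M$. Take adjacent $x,x'\in Q$ with $m$ adjacent to $x$ and antiadjacent to $x'$. Then $m$ is strongly complete to $V_1\setminus Q$, since an antineighbour $x''$ there gives the bull $[m,x,y,x'';x']$.

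Suppose $m$ has a partner $p\notin V_1$. A common neighbour $a\in J_1$ of $x,x'$ is then different from $m$, so $|J_1|\ge2$. By (1), $p\in J\setminus J_1$, and $[m,x,a,p;x']$ is a bull. So there is no such partner.

Finally, if $|M|\ge2$, then by (1) any vertex outside $J$ that is mixed on $M$ lies in $V_1$. Hence $(Q,M)$ is a homogeneous pair with at least three vertices. It avoids $y$, $u$ and $J_2$, contrary to irreducibility. This proves (8).

### The set $F$

**(9)** *A vertex $f\in F$ with a neighbour $w\in W_1\cup W_{12}$ is strongly complete to $V_1$. Moreover, $W_{12}$ has no neighbour in $F$.*

Suppose $x\in V_1$ is antiadjacent to $f$. Take a neighbour $a\in J_1$ of $x$ and a neighbour $u\in J\setminus J_1$ of $w$. Then $[f,w,a,x;u]$ is a bull.

If $w\in W_{12}$, take $x\in V_1$ and $y\in V_2$, with neighbours $a\in J_1$ and $b\in J_2$ respectively. The triangles $fxy$ and $wab$ form a prism. This proves (9).

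**(10)** *If $g,g'\in F$ are adjacent and $x\in V_1$ is adjacent to $g$ and antiadjacent to $g'$, then each $y\in V_2$ is strongly adjacent to $g$ or $g'$.*

Otherwise $u\,b\,y\,x\,g\,g'$ is an induced $P_6$, where $u\in J_3$ and $b\in J_2$ is a neighbour of $y$.

Let $Z$ be the set of vertices of $F$ with neighbours in both $V_1$ and $V_2$.

**(11)** *Let $z\in Z$ have neighbours $x\in V_1$ and $y\in V_2$. No $g\in F-z$ is adjacent to one of $z,x,y$ and antiadjacent to the other two.*

Otherwise, with neighbours $a\in J_1$ of $x$ and $b\in J_2$ of $y$, one of $[g,z,x,a;y]$, $[g,x,y,b;z]$ and $[g,y,x,a;z]$ is a bull.

**(12)** *Antiadjacent vertices $z\in Z$ and $g\in F$ have no common neighbour in $V_1\cup V_2$.*

Otherwise, by (11), they have common neighbours $x\in V_1$ and $y\in V_2$. Let $C$ be the set of vertices of $F$ adjacent to both $x$ and $y$, and let $Y$ be the anticomponent of $C$ containing $z,g$. Some vertex $v$ is mixed on $Y$. Take antiadjacent $z',z''\in Y$ with $v$ adjacent to $z'$ and antiadjacent to $z''$.

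We have $v\notin J\cup W_{12}\cup C$, and $v\ne x,y$ by (11). Moreover, $v$ is adjacent to one of $x,y$ and antiadjacent to the other. This follows from (11) if $v\in F$, and from (2) and (8) otherwise. If, say, $v$ is adjacent to $x$ and antiadjacent to $y$, then $[v,z',y,z'';x]$ is a gem. This proves (12).

For $i=1,2$, let $F_i$ be the set of vertices of $F\setminus Z$ that are strongly complete to $V_i$. Put $F_0=F\setminus(Z\cup F_1\cup F_2)$.

**(13)** *$F_0$ is strongly anticomplete to $F_1\cup F_2\cup W$. If $D$ is a component of $F_0$ with $|D|\ge2$, then only vertices of $Z$ can be mixed on $D$, and $D$ is good.*

Suppose a vertex of $V_1\cup V_2$ is mixed on an adjacent pair in $F\setminus Z$. By (10) and its symmetric version, one vertex of the pair is in $F_1$ and the other is in $F_2$. Together with (9), this proves everything except that $D$ is good.

By connectivity, $D$ has a neighbour in $V_1\cup V_2\cup Z$. By (11), it has one in $V_1\cup V_2$. This neighbour is strongly complete to $D$, so $D$ is good.

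Call $Z$ *large* if it contains three pairwise antiadjacent vertices. If $Z$ is not large, its size is bounded by Ramsey's theorem.

**(14)** *Suppose $Z$ is large. Then the sets $N(z)$, for $z\in Z$, are pairwise disjoint subsets of $V_1\cup V_2$ with no neighbours in $F\setminus Z$. A vertex of $J_1$ with a neighbour in $N(Z)\cap V_1$ is strongly complete to $V_1$.*

Let $z_1,z_2,z_3\in Z$ be pairwise antiadjacent. No $g\in F$ has neighbours in both $N(z_i)\cap(V_1\cup V_2)$ and $N(z_j)\cap(V_1\cup V_2)$ with $i\ne j$. Otherwise, by (12), $g$ is distinct from and adjacent to both $z_i$ and $z_j$. Let $v\in V_1\cup V_2$ be a common neighbour of $g$ and $z_i$, and let $u\in J$ be a neighbour of $v$. Then $[z_j,g,v,u;z_i]$ is a bull.

In particular, no two vertices of $F$ together dominate $V_1$, and the same holds for $V_2$. By (9), $W$ has no neighbours in $F$. By (10), any component of $F$ with at least two vertices would be a homogeneous set. So $F$ is strongly stable, and (12) gives the first assertion.

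Let $a\in J_1$ be adjacent to $x\in N(z)\cap V_1$, where $z\in Z$, and take $y\in N(z)\cap V_2$. Then $a$ is strongly complete to $V_1\setminus N(z)$, since an antineighbour $x'$ there gives the bull $[a,x,y,x';z]$. Repeating this with another vertex of $Z$ proves (14).

### Assembling the pieces

Let $E$ consist of the vertices in singleton classes, the vertices of $Z$ if $Z$ is not large, and all partners of these vertices. This is a union of boundedly many atoms. By (Q1), it suffices to prove that $V(T)\setminus E$ is good.

Put $L=Z\cup N(Z)$ if $Z$ is large, and $L=\emptyset$ otherwise. Partition $V(T)\setminus E$ into
$$
\begin{aligned}
Y_1&=(J_1\cup J_2\cup V_1\cup V_2\cup F_0)\setminus(E\cup L),\\
Y_2&=(W_1\cup F_2\cup W_2\cup F_1)\setminus E,\\
Y_3&=(J_3\cup\dots\cup J_r\cup W_{12})\setminus E,\\
Y_4&=L\setminus E.
\end{aligned}
$$

Each piece is good.

* **$Y_1$.** For each component $D$ of $F_0$, merge the parts indexed by $D\setminus E$. By (13), this gives a quotient with good atoms. It is bipartite. One side comes from $J_1$, $V_2$ and the components with neighbours in $V_1$. The other comes from $J_2$, $V_1$ and the remaining components. Apply Lemma 9.
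* **$Y_2$.** A vertex of $V_2$ is strongly complete to $W_1\cup F_2$ and strongly anticomplete to $W_2\cup F_1$. A vertex of $V_1$ has the opposite adjacencies. Apply Lemma 4.
* **$Y_3$.** By (1) and (7), every vertex of $J_1$ is strongly complete to $Y_3$.
* **$Y_4$.** Suppose $Z$ is large. Each set $\{z\}\cup N(z)$ is good by (8) and (Q2). By (14), these sets can be glued with the three colours $Z,V_1,V_2$.

Finally, colour each vertex by the following data:

* the piece containing it;
* its class, its assigned type, or which of $F_0,F_1,F_2,Z$ contains it;
* for a vertex of $J_1\cup J_2$, whether it has a neighbour in $Y_4$.

There are boundedly many colours. Every pair of vertices in different pieces is a strong edge or a strong non-edge, and the colours determine which:

* for pairs within $J$, by (7);
* for pairs between $J$ and its complement, by (1) and (14);
* for pairs within $V_1\cup V_2\cup W$, by (2) and (8);
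* for the remaining pairs, which meet $F$, by (9), (13), (14) and the definitions of $F_1,F_2$.

In the third item we use that complementary types occur only between $W_1$ and $W_2$, which lie in the same piece. Gluing $Y_1,\dots,Y_4$ completes the proof. ∎

## 8. Proof of Theorem 2

The class $\mathcal G_2$ is good by [1, 3]. Let $k\ge3$, assume that $\mathcal G_{k-1}$ is good, and let $G\in\mathcal G_k$.

By gluing, we may assume that $G$ is connected. Every proper module then has a vertex complete to it, and so is good. By modular decomposition and substitution, we may assume that $G$ is prime and has at least five vertices.

Among the quotients of $G$ with at least five vertices, choose $T$ with the fewest vertices. It has no homogeneous set, because $G$ is prime. It has no homogeneous pair $(A,B)$ with $3\le|A\cup B|\le|T|-3$, because merging the parts in $A$ and those in $B$ would give a smaller such quotient. Hence $|T|\le8$ or $T$ is irreducible.

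We check that the atoms are good. A part without a partner is a module of $G$, and so is a single vertex. Let $A,B\subseteq V(G)$ be the two parts of a switchable pair.

* If some vertex is complete to $A\cup B$, then $A\cup B$ is good.
* If one outside vertex is complete to $A$ only and another is complete to $B$ only, apply Lemma 4.
* Otherwise, by symmetry, $B$ has no neighbours outside $A\cup B$. The set $V(G)\setminus(A\cup B)$ has at least three vertices and is not a module, so it contains a vertex anticomplete to $A\cup B$. By connectivity, some such vertex $f$ is adjacent to an outside vertex $c$ that is complete to $A$. Connectivity also gives every component of $B$ a neighbour in $A$. Apply Lemma 5.

If $|T|\le8$, then $G$ is good by (Q1). Otherwise, by Theorem C, $T$ or $\overline T$ is gem-free. If $T$ is gem-free, apply Lemma 10.

Suppose $\overline T$ is gem-free. It is irreducible, and it is bull-free because the bull is self-complementary. None of its realizations has a stable set of size $k+1$. By Lemma 8, $|T|$ is bounded, so $G$ is good by (Q1).

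Thus $\mathcal G_k$ is good. This proves Theorem 2, and with it Theorem 1. ∎
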